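\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\Q}{\mathbf{Qcoh}}
\DeclareMathOperator{\M}{\mathbf{Mod}}
\DeclareMathOperator{\DM}{\mathbf{DMod}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\colim}{colim}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bD}{\mathbf{D}}
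\newcommand{\sn}{\mathrm{sn}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tannaka duality for $\D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent By theorems of Lurie and Stefanich, a quasi-compact stack with affine diagonal represents the tensor functors out of its category of quasi-coherent modules. We solve the corresponding problem for the de Rham stack, whose diagonal is not representable. For separated schemes $X,Y$ of finite type in characteristic zero, the cocontinuous tensor functors $\DM(X) \to \DM(Y)$ between the derived $\infty$-categories of $\D$-modules are exactly the pullbacks along morphisms from the seminormalization of $Y$ to $X$. For the abelian categories on smooth varieties, the pullbacks are exactly the \emph{tame} functors. Tameness is automatic if $X$ is affine, or projective with nef cotangent bundle, but not if $X$ contains a complete rational curve. We also prove Tannaka duality for Lie algebroids and for projective cocommutative Hopf algebroids.
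\end{abstract}

\section*{Introduction}

Tannaka duality asks whether the morphisms into a stack are the same as the tensor functors out of its category of quasi-coherent modules. Lurie (\cite{Lur}) proved this for quasi-compact stacks with affine diagonal, for functors satisfying a flatness condition called tameness. The condition was removed for projective schemes by Brandenburg (\cite{Bra}), and then removed or weakened in growing generality (\cite{BC}, \cite{Sch}, \cite{Bha}, \cite{BHL}, \cite{HR}). Stefanich (\cite{Ste}) showed that it is never needed in Lurie's theorem, and proved a version for connective complexes when the diagonal is quasi-affine. None of these theorems applies to $\D$-modules on a variety $X$, which are the quasi-coherent modules on the de Rham stack $X_\dR$. This stack is the quotient of $X$ by a formal groupoid. It has no flat atlas, and its dualizable modules are only the flat bundles, which do not distinguish $\P^1$ from a point. It is known that $X_\dR$ is $1$-affine (\cite{Gai}) and that $\D$-modules on schemes satisfy a K\"unneth formula, whereas their Tannakian theory breaks down on stacks such as $BG$ (\cite{BN}). As far as we know, the tensor functors on $\D$-modules have not been determined for schemes either.

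Our main result determines them (Theorem \ref{main}). For separated schemes $X,Y$ of finite type over a field of characteristic zero, pullback is an equivalence
\[\Hom(Y^\sn,X) \simeq \Hom_\otimes(\DM(X),\DM(Y)),\]
where $Y^\sn$ is the seminormalization and $\DM$ is the derived $\infty$-category. The functors are not required to respect $t$-structures or any finiteness property. The abelian categories behave differently. For smooth $X$ and any scheme $S$, the morphisms $S^\sn \to X$ correspond to the \emph{tame} tensor functors $\M(\D_X) \to \Q(S)$ (Theorem \ref{abelian}). Tameness is automatic when $X$ is affine, or projective with nef cotangent bundle. But in contrast to Stefanich's theorem it cannot be dropped for $X=\P^1$. Similar results hold for leaf spaces of foliations. For a regular foliation by curves on a complex projective manifold, duality holds without tameness if and only if no leaf is a rational curve (Corollary \ref{foliation}).

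Section 1 fixes conventions. In Section 2 we show that every tensor functor on the modules over a projective cocommutative Hopf algebroid is locally the forgetful functor. This is an analogue, without duals or exactness, of Deligne's theorem that fibre functors are locally isomorphic (\cite{Del}). Section 3 passes to Lie algebroids on non-affine schemes and contains the results on nef bundles and rational curves. Section 4 explains where the seminormalization comes from. The last two sections apply this to the abelian and the derived category of $\D$-modules.

\section{Tensor functors and pure descent}

We work over a commutative ring $k$, which from Section 3 on is a field of characteristic zero. The letters $A,B,R$ denote commutative $k$-algebras, and schemes and their morphisms are over $k$. By a \emph{tensor category} we mean a cocomplete $k$-linear symmetric monoidal category in which $\otimes$ preserves colimits in each variable. \emph{Tensor functors} are always $k$-linear, strong symmetric monoidal and cocontinuous. They form a category $\Hom_\otimes(C,D)$, whose morphisms are all tensor transformations. For $F : C \to \M(A)$ and an $A$-algebra $B$ we put $F_B = B \otimes_A F(-)$.

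A homomorphism $A \to B$ is \emph{pure} if $N \to N \otimes_A B$ is injective for every $A$-module $N$. This holds if it is faithfully flat, and also if it is \emph{split}, that is, has an $A$-linear retraction. Pure maps are stable under composition and base change and are surjective on spectra. The covers of the \emph{pure topology} are the finite families $A \to B_i$ such that $A \to \prod_i B_i$ is pure. By theorems of Olivier and Joyal--Tierney, modules satisfy effective descent along pure maps, and flatness descends along them (\cite{Sta}, Tag 08WE). Consequently
\[A \mapsto \Hom_\otimes(C,\M(A))\]
is a stack in the pure topology, for every tensor category $C$.

\section{Hopf algebroids}

Let $R \to H$ be a homomorphism of associative $k$-algebras. Its image need not be central. We write $\M(H)$ for the category of all left $H$-modules and $\Ind N = H \otimes_R N$ for the module induced from an $R$-module $N$.

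\begin{defi}
Suppose that the tensor structure of $\M(R)$ has been lifted to $\M(H)$. We call $H$ a \emph{cocommutative Hopf algebroid} if for every $H$-module $M$ the $H$-linear map
\[\Ind M \to H \otimes M\]
extending $m \mapsto 1 \otimes m$ is bijective. On the right, $\otimes$ is the tensor product of $\M(H)$. We call $H$ \emph{projective} if it is projective as a left $R$-module.
\end{defi}

This is the categorical form of the definition in \cite{Scha}. Examples are cocommutative Hopf algebras (with $R=k$), crossed products $R \rtimes \Gamma$ with an arbitrary group $\Gamma$, and the enveloping algebras of the next section. Every $k$-algebra map $x : R \to B$ gives a tensor functor $x^* M = B \otimes_R M$.

In this section $H$ is a projective cocommutative Hopf algebroid. For an element $m$ of an $H$-module $M$, let $\widehat{m} : H \to M$ be the map $h \mapsto hm$. The maps $\eps = \widehat{1} : H \to R$ and $\Delta = \widehat{1 \otimes 1} : H \to H \otimes H$ make $H$ a cocommutative coalgebra in $\M(H)$. If $F : \M(H) \to \M(A)$ is a tensor functor, then $P = F(H)$ is therefore a cocommutative $A$-coalgebra, whose structure maps we again call $\eps,\Delta$. Since $F$ preserves surjections, there is some $e \in P$ with $\eps(e)=1$. The following lemma uses $e$ as a substitute for a dual of $H$.

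\begin{lemma} \label{finrank}
Let $e \in P$ satisfy $\eps(e)=1$ and let $\Sigma \subseteq P$ be finite. Then there are finitely many $H$-linear maps $\alpha_j : H \to H \otimes H$ and $\beta_j : H \otimes H \to R$ such that
\[y = \sum_j (\id_P \otimes F\beta_j)\bigl(F\alpha_j(e) \otimes y\bigr) \qquad \text{for all } y \in \Sigma.\]
In particular there are finitely many $c_j \in \Hom_A(P,A)$ and $q_j \in P$ with $y = \sum_j c_j(y) q_j$ for all $y \in \Sigma$.
\end{lemma}

\begin{proof}
The maps $\gamma_m = \widehat{1 \otimes m} : H \to H \otimes H$, for $m \in H$, are jointly surjective. Hence so are the maps $F\gamma_m : P \to P \otimes_A P$. Choose a finite set $\Theta \subseteq H$ such that all $e \otimes y$ with $y \in \Sigma$ lie in the sum of the images of the $F\gamma_m$ with $m \in \Theta$.

As $H$ is projective, there are finitely many $R$-linear forms $\lambda_j : H \to R$ and elements $h_j \in H$ with $m = \sum_j \lambda_j(m) h_j$ for $m \in \Theta$. Put $\alpha_j = \widehat{h_j \otimes 1}$. Since $H \otimes H \cong \Ind H$, there is a unique $H$-linear $\beta_j$ with $\beta_j(1 \otimes m) = \lambda_j(m)$ for all $m \in H$. Consider the two $H$-linear maps
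\[u = \sum_j (\id \otimes \beta_j) \circ (\alpha_j \otimes \id) \quad \text{and} \quad \eps \otimes \id\]
from $H \otimes H$ to $H$. For $m \in \Theta$ both send $1 \otimes m$ to $m$, so they have the same composite with $\gamma_m$. It follows that $Fu(e \otimes y) = F(\eps \otimes \id)(e \otimes y) = y$ for $y \in \Sigma$. For the last statement, write each $F\alpha_j(e)$ as a sum of pure tensors.
\end{proof}

\begin{prop} \label{invertible}
Every tensor transformation $\tau : F' \to F$ between tensor functors $\M(H) \to \M(A)$ is an isomorphism.
\end{prop}

\begin{proof}
By cocontinuity it is enough to treat the component $\tau : P' = F'(H) \to P$. Choose $e' \in P'$ with $\eps(e')=1$ and put $e = \tau(e')$. Then $F\alpha(e) = (\tau \otimes \tau)(F'\alpha(e'))$ for every $\alpha : H \to H \otimes H$. So the formula of Lemma \ref{finrank} for $F$ shows that every $y \in P$ is in the image of $\tau$. If $y' \in P'$ and $\tau(y')=0$, then $F'\beta(q \otimes y') = F\beta(\tau q \otimes \tau y') = 0$ for every $q \in P'$ and every $\beta : H \otimes H \to R$. The formula for $F'$ gives $y'=0$.
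\end{proof}

\begin{thm} \label{hopf}
Let $F : \M(H) \to \M(A)$ be a tensor functor. Then there are a finite split homomorphism $A \to B$ and a $k$-algebra map $x : R \to B$ such that $F_B \cong x^*$ as tensor functors.
\end{thm}

\begin{proof}
The convolution algebra $P^* = \Hom_A(P,A)$ is commutative, and it acts on $P$ by $c \cdot p = (c \otimes \id)(\Delta p)$. Fix $e$ with $\eps(e)=1$ and let $B$ be the quotient of $P^*$ by the annihilator of $e$. We write $\overline{c}$ for the class of $c$. Since $c(e) = \eps(c \cdot e)$, the rule $\overline{c} \mapsto c(e)$ is a well-defined $A$-linear retraction of $A \to B$.

Write $\Delta e = \sum_i e_i \otimes e'_i$, and choose $c_j,q_j$ as in Lemma \ref{finrank} for the set $\{e_i\}$. For $c \in P^*$, the form $c - \sum_j c(q_j) c_j$ vanishes on all $e_i$ and thus annihilates $e$. Therefore
\begin{equation} \label{span}
\overline{c} = \sum_j c(q_j)\, \overline{c}_j,
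\end{equation}
and $B$ is finite over $A$.

For an $A$-linear map $\phi : P \to N$ put $\pi(\phi) = \sum_j \overline{c}_j \otimes \phi(q_j) \in B \otimes_A N$. We claim that for a second map $\psi : P \to N'$ we have
\begin{equation} \label{mult}
\pi\bigl((\phi \otimes \psi) \circ \Delta\bigr) = \pi(\phi) \otimes_B \pi(\psi).
\end{equation}
If $\phi = c(-)n$, then $\pi(\phi) = \overline{c} \otimes n$ by (\ref{span}). So (\ref{mult}) holds for maps of this form, and by additivity for their finite sums. In general both sides depend only on the values of $\phi$ and $\psi$ on a fixed finite subset of $P$. On this subset $\phi$ and $\psi$ agree with such finite sums, by Lemma \ref{finrank}. This proves the claim.

For an $H$-module $M$ define
\[\tau_M : M \to B \otimes_A F(M), \qquad m \mapsto \pi(F\widehat{m}).\]
This map is $k$-linear and natural in $M$, and $\tau_R(1) = \overline{\eps} = 1$. From $\widehat{m \otimes n} = (\widehat{m} \otimes \widehat{n}) \circ \Delta$ and (\ref{mult}) we get $\tau_{M \otimes N}(m \otimes n) = \tau_M(m) \otimes \tau_N(n)$. In particular $x = \tau_R$ is a $k$-algebra map $R \to B$, and $\tau_M(rm) = x(r) \tau_M(m)$. Thus $\tau$ extends to a tensor transformation $x^* \to F_B$, which is invertible by Proposition \ref{invertible}.
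\end{proof}

\begin{rem} \label{grouplike}
Let $x,y : R \to B$. Evaluation at $1 \otimes 1 \in x^* H$ identifies the tensor transformations $x^* \to y^*$ with the elements $g \in y^* H$ such that
\[\Delta g = g \otimes g, \qquad \eps(g) = 1, \qquad gr = x(r) g \text{ for } r \in R.\]
These are the arrows of the groupoid attached to $H$. It is the action groupoid for $R \rtimes \Gamma$, and a formal groupoid for an enveloping algebra. So Theorem \ref{hopf} says that $A \mapsto \Hom_\otimes(\M(H),\M(A))$ is the quotient stack of this groupoid in the pure topology.
\end{rem}

\begin{rem}
Encoding $F$ by the coalgebra $P$ is a familiar device; see \cite{Kei} for local systems. Arinkin and Mundinger (\cite{AM}) obtain ind-finite schemes as duals of flat Mittag-Leffler Hopf algebras, and our ring $B$ is a finite piece of a dual of the same kind. The point of Lemma \ref{finrank} is that no flatness has to be assumed of $P$.
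\end{rem}

\section{Lie algebroids}

From now on $k$ is a field of characteristic zero, and $X$ is a separated scheme of finite type. Let $L$ be a Lie algebroid on $X$ which is locally free of finite rank. The main examples, for smooth $X$, are the tangent bundle $T_X$ and the regular foliations, that is, the subbundles of $T_X$ closed under the bracket. The enveloping algebra $\U$ has a filtration with graded pieces $\Sym^m L$ (\cite{Rin}). Let $\M(L)$ be the category of $\U$-modules which are quasi-coherent over $\O = \O_X$. The Leibniz rule makes it a tensor category under $\otimes_{\O}$. For smooth $X$ we have $\M(T_X) = \M(\D_X)$.

The forgetful functor to $\Q(X)$ has the exact and faithful left adjoint $\Ind = \U \otimes_{\O} -$. For $N \in \Q(X)$ and $M \in \M(L)$ the natural map
\begin{equation} \label{proj}
\Ind(N \otimes M) \to (\Ind N) \otimes M
\end{equation}
is an isomorphism, because it is filtered and induces the identity of $\Sym^m L \otimes N \otimes M$. If $X$ is affine, $\Gamma(X,\U)$ is therefore a projective cocommutative Hopf algebroid.

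For an affine open $V \subseteq X$ we write $\O_V$ also for its direct image on $X$. This is an algebra in $\M(L)$. Since $V \to X$ is affine, its category of modules is $\M(L|_V)$.

\begin{defi}
Call an $L$-module flat if it is flat over $\O$. As in \cite{Lur}, a tensor functor is \emph{tame} if it preserves flat modules, and preserves the short exact sequences whose last term is flat. A tensor functor $F : \M(L) \to \M(A)$ is \emph{locally a pullback} if $F_B \cong x^*$ for some pure $A \to B$ and some $x \in X(B)$. Borrowing a word from \cite{Bra}, we call $L$ \emph{tensorial} if this holds for all $A$ and $F$.
\end{defi}

\begin{thm} \label{tame}
For a tensor functor $F : \M(L) \to \M(A)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is locally a pullback.
\item[(ii)] $F$ is tame.
\item[(iii)] $A \to \prod_i F(\O_{V_i})$ is pure for some finite affine open cover $(V_i)$ of $X$.
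\end{enumerate}
In particular $L$ is tensorial if $X$ is affine.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). The functor $x^*$ is tame. Flatness of modules and injectivity of maps descend along the pure map $A \to B$.

(ii)$\Rightarrow$(iii). For any such cover the algebra $\prod_i \O_{V_i}$ is faithfully flat over $\O$, so its unit is injective with flat cokernel. The same then holds for $A \to \prod_i F(\O_{V_i})$, which is therefore pure.

(iii)$\Rightarrow$(i). Put $A_i = F(\O_{V_i})$. The functor $F$ takes $\O_{V_i}$-modules to $A_i$-modules and preserves relative tensor products (compare \cite{Bra}, 4.2). This gives a tensor functor $F_i : \M(L|_{V_i}) \to \M(A_i)$ with $F_{A_i}(M) = F_i(M|_{V_i})$. By Theorem \ref{hopf} it becomes a pullback over a split extension $A_i \to B_i$. Take $B = \prod_i B_i$.
\end{proof}

On a projective scheme we verify (iii) by means of the twists $\O(d)$ and the homogeneous coordinates, as in Brandenburg's treatment of the case $L=0$ (\cite{Bra}, Section 3). The twists are usually not $L$-modules, so we have to induce them, and this brings in a positivity condition.

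\begin{thm} \label{nef}
If $X$ is projective and $L^\vee$ is nef, then $L$ is tensorial.
\end{thm}

\begin{proof}
Embed $X$ into $\P^n$, with coordinates $s_0,\dotsc,s_n$, and let $V_i = \{s_i \neq 0\}$. Let $F : \M(L) \to \M(A)$ be a tensor functor. Put $A' = \prod_i F(\O_{V_i})$ and $P = F(\U)$. Let $\eps : \U \to \O$ be the action on $1$, and choose $e \in P$ with $F\eps(e)=1$. Suppose that an element $\nu$ of an $A$-module $N$ maps to zero in $N \otimes_A A'$. We have to show that $\nu=0$.

The $\O$-module $\prod_i \O_{V_i}$ is the colimit of the modules $\O(d)^{n+1}$ under multiplication by $\mathrm{diag}(s_0,\dotsc,s_n)$. Its unit is the colimit of the maps $(s_i^d)_i : \O \to \O(d)^{n+1}$. By (\ref{proj}) we obtain
\[P \otimes_A A' = \colim_d F\bigl(\Ind \O(d)^{n+1}\bigr),\]
compatibly with the maps from $P$. So we can fix $d$ such that, for $M = \Ind \O(d)^{n+1}$ and the induced map $\iota : \U \to M$,
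\begin{equation} \label{dies}
\nu \otimes F\iota(e) = 0 \quad \text{in } N \otimes_A F(M).
\end{equation}
It now suffices to find a linear form on $F(M)$ which takes the value $1$ on $F\iota(e)$.

The cokernel $Q$ of $\O \to \O(d)^{n+1}$ is locally free. There is some $b>0$ with
\begin{equation} \label{vanish}
H^1\bigl(X,\Sym^m(L^\vee) \otimes Q^\vee(b)\bigr) = 0 \qquad \text{for all } m \geq 0.
\end{equation}
To see this, recall Fujita's theorem (\cite{Fuj}): for a coherent sheaf $\mathcal{F}$ and an ample line bundle $\mathcal{A}$ on a projective scheme, there is $r \geq 1$ such that $\mathcal{F} \otimes \mathcal{A}^r \otimes \mathcal{N}$ has no higher cohomology for any nef line bundle $\mathcal{N}$. On $p : Z = \mathrm{Proj} \Sym(L^\vee) \to X$ the line bundles $\O_Z(1)$ and $p^* \O(1)$ are nef, and $\mathcal{A} = \O_Z(1) \otimes p^* \O(c)$ is ample for large $c$. Taking $\mathcal{F} = p^* Q^\vee$ gives the vanishing for all $m \geq r$ and $b \geq cr$. Serre vanishing deals with the finitely many $m<r$.

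The quotient $M/\iota(\U) = \Ind Q$ has an exhaustive increasing filtration by $\O$-submodules with graded pieces $\Sym^m L \otimes Q$. By (\ref{vanish}) we have $\mathrm{Ext}^1_{\O}(\Sym^m L \otimes Q,\O(b)) = 0$. Hence every $\O$-linear map $\U \to \O(b)$ extends, one step at a time, to $M$. Let $\phi_i : M \to \O(b)$ be an extension of $s_i^b \eps$.

Put $M' = \Ind \O(-b)^{n+1}$, and let $\sigma : M' \to \O$ be the surjection of $L$-modules given by the $s_i^b$. By (\ref{proj}) there is a bijection
\[\Hom_L(M' \otimes M,\O) = \Hom_{\O}(M,\O(b))^{n+1},\]
natural in the $L$-module $M$. So the $\phi_i$ define a map of $L$-modules $\phi : M' \otimes M \to \O$ with $\phi \circ (\id \otimes \iota) = \sigma \otimes \eps$. Choose $e' \in F(M')$ with $F\sigma(e')=1$. The linear form $F\phi(e' \otimes -)$ takes the value $1$ on $F\iota(e)$. Applying it to (\ref{dies}) gives $\nu=0$.
\end{proof}

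Without positivity there are further tensor functors.

\begin{prop} \label{exotic}
Let $K$ be a field extension of $k$ and $\omega$ the canonical bundle of $\P^1_K$. Then $\Phi(M) = H^1(\P^1_K,\omega \otimes M)$ is a tensor functor $\M(\D_{\P^1_K}) \to \M(K)$.
\end{prop}

\begin{proof}
Regard $\Phi$ first as a functor on $\Q(\P^1_K)$. By Serre duality, extended to filtered colimits, it is left adjoint to the fully faithful tensor functor $E \mapsto E \otimes_K \O$. So it is cocontinuous and oplax symmetric monoidal, with $\Phi(\O) \cong K$.

The structure map $\Phi(M \otimes N) \to \Phi(M) \otimes \Phi(N)$ is bijective if $M$ and $N$ are globally generated. Indeed, we may assume that both are coherent, and then that each is a torsion sheaf or some $\O(d)$ with $d \geq 0$. For $M=N=\O$ the claim is clear, and in all other cases both sides vanish.

Finally, every $\D$-module on $\P^1_K$ is generated over $\D$ by its global sections (\cite{BB}). They generate it over $\O$ as well, since their $\O$-span is stable under the global vector fields, which generate the tangent bundle.
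\end{proof}

\begin{cor} \label{rational}
Let $L \subseteq T_X$ be a regular foliation on a smooth scheme $X$. If there is a nonconstant $K$-morphism $g : \P^1_K \to X_K$ tangent to $L$, then $L$ is not tensorial.
\end{cor}

\begin{proof}
The pullback of an $L$-module along $g$ carries a connection, so $F = \Phi \circ g^*$ is a tensor functor $\M(L) \to \M(K)$. For an affine open $V \subseteq X$, the preimage $g^{-1}(V)$ is a proper open subset of $\P^1_K$, hence affine. Thus $F(\O_V) = H^1(g^{-1}(V),\omega) = 0$, and condition (iii) fails.
\end{proof}

\begin{cor} \label{foliation}
Let $X$ be a smooth complex projective variety and $L \subseteq T_X$ a regular foliation of rank one. Then $L$ is tensorial if and only if $L^\vee$ is nef, if and only if no rational curve is tangent to $L$.
\end{cor}

\begin{proof}
If $L^\vee$ is not nef, then $L$ is ample on some irreducible curve $C$. By the theorem of Bogomolov and McQuillan (\cite{BM}; \cite{KST}, Theorem 1), the closure of the leaf through a general point of $C$ is then rationally connected, so it is a rational curve. The other implications are Theorem \ref{nef} and Corollary \ref{rational}.
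\end{proof}

\section{Seminormalization}

The de Rham stack is the functor $X_\dR(A) = X(A_\red)$. In view of Theorem \ref{tame} we need its associated sheaf in the pure topology.

A ring is \emph{seminormal} if for all $b,c$ with $b^3=c^2$ there is a unique $a$ with $a^2=b$ and $a^3=c$. We recall some facts from \cite{Swa} and (\cite{Sta}, Tag 0EUK). Seminormal rings are reduced, and normal rings are seminormal. Every ring has a universal map $A \to A^\sn$ to a seminormal ring, and this map induces a universal homeomorphism of spectra. The construction commutes with localization and filtered colimits, and so it extends to schemes. If $A$ is of finite type over $k$, then $A^\sn$ is finite over $A$. Finally, the theorem of Traverso and Swan says that $\Pic(A) = \Pic(A[t])$ for seminormal $A$.

Put
\[X_h(A) = X(A^\sn).\]
This functor commutes with filtered colimits and satisfies $X_h(A) = X_h(A_\red)$. Since $X$ is separated and $A^\sn$ is reduced, $X_h(A) \to X_h(B)$ is injective whenever $\Spec B \to \Spec A$ is surjective. Likewise, two points of $X(A)$ have the same image in $X_h(A)$ exactly when they agree on $A_\red$. The functor $X_h$ is known as the sheaf associated with $X$ in the $h$-topology (\cite{Voe}, \cite{Ryd}). The descent part of Proposition \ref{sheaf} below belongs to that theory, but we include a short proof. The main point is that split covers already reach the seminormalization.

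\begin{lemma} \label{split}
If $A$ is of finite type, then $A \to A^\sn$ factors as $A \to B \to A^\sn$, where the first map is split and the second is surjective with nilpotent kernel.
\end{lemma}

\begin{proof}
Let $a \in A^\sn$, and let $I$ be the kernel of $A[z] \to A^\sn$, $z \mapsto a$. Then $Z = \Spec A[z]/I$ is finite and universally homeomorphic over $\Spec A$. In particular it is closed in $\P^1_A$. The preimage of $U = \P^1_A \setminus Z$ in $\P^1_{A^\sn}$ is the complement of the section $a$, which is affine. By Chevalley's theorem on finite surjections, $U$ is affine.

The scheme $U$ contains the section at infinity. So there is $\phi \in \O(U)$ whose expansion at infinity is $z^{-1} + O(z^{-2})$. For $f \in A[z]$ let $\lambda(f)$ be the coefficient of $z^{-1}$ in the expansion of $f\phi$. Then $\lambda$ is $A$-linear and $\lambda(1)=1$. As $\phi$ is regular on $\A^1_A \setminus Z$, there is $r$ such that all elements of $I^r \phi$ extend to polynomials. Hence $\lambda(I^r)=0$, and $A \to A[z]/I^r$ is split.

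Let $B$ be the tensor product over $A$ of these algebras, for $a$ in a finite set of generators of $A^\sn$. Then $A \to B$ is split and $B \to A^\sn$ is surjective. The kernel is nilpotent, since $B$ is noetherian and both spectra map bijectively to $\Spec A$.
\end{proof}

\begin{lemma} \label{descent}
Let $A \to B$ be pure.
\begin{enumerate}
\item[(a)] $\Spec B \to \Spec A$ is a topological quotient map.
\item[(b)] If $A$ is seminormal, $b \in B$, and $\delta = b \otimes 1 - 1 \otimes b$ is nilpotent in $B \otimes_A B$, then $b$ is the sum of an element of $A$ and a nilpotent element.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A subset of $\Spec A$ with closed preimage is the image of an affine scheme. It is therefore closed once it is stable under specialization (\cite{Sta}, Tag 00HY). So it is enough to lift each specialization in $\Spec A$ to some specialization in $\Spec B$. After a base change we may assume that $A$ is a valuation ring with maximal ideal $\mathfrak{m}$. The quotient $B'$ of $B$ by its $A$-torsion is flat. If $\mathfrak{m}B' = B'$, then $a(1-mb)=0$ in $B$ for some $0 \neq a \in A$, $m \in \mathfrak{m}$ and $b \in B$. Purity gives $a \in amB \cap A = amA$, which is absurd. So $B'$ is faithfully flat, and going-down provides the lift.

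(b) The polynomial $\exp(\delta t)$ is a descent datum on the module $B[t]$ for the pure map $A[t] \to B[t]$. The descended module is invertible, with inverse given by $\exp(-\delta t)$, and it is trivial modulo $t$. By the theorem of Traverso and Swan it is free. Thus there is a unit $u \in B[t]$ with $u \otimes 1 = \exp(\delta t)(1 \otimes u)$. The element $n = u'(0)/u(0)$ is nilpotent, and taking logarithmic derivatives at $t=0$ gives $n \otimes 1 - 1 \otimes n = \delta$. Hence $b-n \in A$ by descent.
\end{proof}

\begin{prop} \label{sheaf}
Let $X$ be smooth. Then $X_h$ is a sheaf in the pure topology, and $X \to X_h$ is locally surjective.
\end{prop}

\begin{proof}
An element of $X_h(A)$ comes from some $f \in X(A_0^\sn)$ with $A_0 \subseteq A$ of finite type. Take $A_0 \to B_0 \to A_0^\sn$ as in Lemma \ref{split}, so that $B_0^\sn = A_0^\sn$. By smoothness $f$ lifts to $X(B_0)$. Thus our element comes from $X$ over the split extension $A \otimes_{A_0} B_0$ of $A$.

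Clearly $X_h$ is a Zariski sheaf, and we have seen that it is separated. Let $A \to B$ be pure, and suppose that the two images of $g \in X_h(B)$ in $X_h(B \otimes_A B)$ coincide. After replacing $B$ by a pure extension we may assume that $g$ comes from $x \in X(B)$. Base change to $A^\sn$ changes none of the seminormalizations, so we may also assume that $A$ is seminormal. The two pullbacks of $x$ agree on $(B \otimes_A B)_\red$. For an open $V \subseteq X$, the set $x^{-1}(V)$ is therefore the preimage of a subset of $\Spec A$, which is open by Lemma \ref{descent}(a). Working locally on $\Spec A$, we may thus assume that $X = \Spec R$. By Lemma \ref{descent}(b), the map $R \to B_\red$ takes values in the subring $A$. This is the required point of $X(A)$.
\end{proof}

\begin{rem} \label{yoneda}
Let $Y$ be of finite type, and regard $Y$, $Y_\dR$ and $X_h$ as functors on $k$-algebras of finite type. Since $X_h(A) = X_h(A_\red)$, every natural transformation $Y \to X_h$ factors uniquely through $Y_\dR$. The Yoneda lemma and Zariski descent then give $\Hom(Y_\dR,X_h) = \Hom(Y^\sn,X)$. Here $X$ need not be smooth.
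\end{rem}

\section{The abelian category of $\D$-modules}

In this section $X$ is smooth. Recall that $\D$-modules are crystals (\cite{BO}, \S 2; \cite{GR}): if $x,y \in X(B)$ agree on $B_\red$, Taylor's formula gives a tensor isomorphism $x^* \cong y^*$. In this way $\M(\D_X)$ is the limit of the categories $\M(A)$ over all points $\Spec A \to X_\dR$ with $A$ of finite type.

\begin{lemma} \label{points}
For $x,y \in X(B)$ there is at most one tensor transformation $x^* \to y^*$ of functors on $\M(\D_X)$. It exists if and only if $x$ and $y$ agree on $B_\red$, and then it is invertible.
\end{lemma}

\begin{proof}
Let $\tau : x^* \to y^*$ be given. For an affine open $V$ we get an algebra map $x^* \O_V \to y^* \O_V$, so $y^{-1}(V) \subseteq x^{-1}(V)$. Working locally on $\Spec B$, we may therefore assume that both points lie in an affine open $V = \Spec R$ with \'etale coordinates $z_1,\dotsc,z_n$. Both functors invert $M \to \O_V \otimes M$, so we may assume $X=V$.

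By Remark \ref{grouplike}, $\tau$ is determined by an element
\[g = \sum_\alpha b_\alpha \otimes \partial^\alpha \in y^* \D_X\]
with $b_0=1$ and $gr = x(r) g$ for $r \in R$. The operator $v \mapsto vr - y(r)v$ on $y^* \D_X$ is $B$-linear and lowers the order. It multiplies $g$ by $x(r)-y(r)$, so this element is nilpotent. Thus $x$ and $y$ agree on $B_\red$. Composing with the Taylor isomorphism, we may now assume $x=y$. For $r=z_i$ the operator above is the formal derivative with respect to $\partial_i$, and it kills $g$. In characteristic zero this forces $g=1$, so $\tau$ is the identity.
\end{proof}

\begin{thm} \label{abelian}
For every $k$-scheme $S$, pullback extends to a natural equivalence
\[\Hom(S^\sn,X) \simeq \{\text{tame tensor functors } \M(\D_X) \to \Q(S)\}.\]
Every tensor functor $\M(\D_X) \to \Q(S)$ is tame if $X$ has an affine morphism to a smooth projective variety with nef cotangent bundle. If there is a nonconstant $K$-morphism $\P^1_K \to X_K$, then there is a tensor functor to $\M(K)$ which is not tame.
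\end{thm}

\begin{proof}
Both sides satisfy Zariski descent, so let $S = \Spec A$. By Theorem \ref{tame}, the tame functors are those which are locally pullbacks. They form a stack in the pure topology, which by Lemma \ref{points} is a sheaf of sets. The map from $X$ to this sheaf is locally surjective, and it identifies two points of $X(B)$ exactly when they agree on $B_\red$. These two properties determine a sheaf up to unique isomorphism, and $X_h$ has them by Proposition \ref{sheaf}.

Let $p : X \to Z$ be affine, with $Z$ smooth projective and $\Omega_Z$ nef, and let $F$ be any tensor functor. By Theorem \ref{nef}, $F \circ p^*$ satisfies condition (iii) of Theorem \ref{tame} for some cover $(V_i)$ of $Z$. Since $p^* \O_{V_i} = \O_{p^{-1}(V_i)}$, the functor $F$ satisfies it for the affine cover $(p^{-1}(V_i))$. The last statement follows from Corollary \ref{rational}.
\end{proof}

\begin{ex}
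Tameness is automatic for smooth affine varieties and for smooth closed subvarieties of abelian varieties. Over an algebraically closed field, $\P^1$ is the only smooth connected curve for which it is not.

The seminormalization cannot be omitted. For $X = \A^1$ and $A = k[t^2,t^3]$, the element $t \in A^\sn$ defines a tame tensor functor which does not come from a point of $X_\dR(A) = A$.
\end{ex}

\begin{cor}
Let $X,Y$ be smooth, separated and of finite type. Every tame tensor functor $\M(\D_X) \to \M(\D_Y)$ is the pullback along a unique morphism $Y \to X$. Every tensor equivalence is the pullback along a unique isomorphism.
\end{cor}

\begin{proof}
A tame tensor functor to $\M(\D_Y)$ is the same as a compatible family of tame tensor functors to $\M(A)$, one for each point $\Spec A \to Y_\dR$; note that all these points lift to $Y$. By Theorem \ref{abelian} this is a map $Y_\dR \to X_h$. By Remark \ref{yoneda} it is a morphism $Y = Y^\sn \to X$.

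Since $\Ind$ is exact and faithful, (\ref{proj}) shows that a $\D$-module $M$ is flat over $\O$ if and only if $- \otimes M$ is exact on $\D$-modules. Hence tensor equivalences are tame.
\end{proof}

\section{The derived category of $\D$-modules}

Now $X$ may be singular. In this section tensor categories are presentable stable $k$-linear symmetric monoidal $\infty$-categories, tensor functors preserve colimits, and tensor products are derived. We write $\bD(A)$ and $\bD(S)$ for the derived categories of $A$-modules and of quasi-coherent complexes. We put
\begin{equation} \label{limit}
\DM(X) = \lim_{\Spec A \to X_\dR} \bD(A),
\end{equation}
where $A$ runs over algebras of finite type. This is the category of left crystals of \cite{GR}. In terms of right $\D$-modules, its tensor product is $\otimes^!$ and its pullback $f^*$ is $f^!$. We need the following standard facts (\cite{GR}; for (a) see also \cite{BN}).

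\begin{enumerate}
\item[(a)] $\DM(X \times Y) = \DM(X) \otimes \DM(Y)$, which is the coproduct of tensor categories.
\item[(b)] For an open $V \subseteq X$, the direct image $1_V$ of the unit is an idempotent algebra. Its formation commutes with pullback, and $\DM(V)$ is its category of modules. By Kashiwara's lemma, the quotient of $\DM(X)$ by these modules is $\DM(Z)$, where $Z$ is a closed complement of $V$. So a tensor functor $F$ on $\DM(X)$ factors through $\DM(V)$ if and only if it inverts $1 \to 1_V$. It factors through $\DM(Z)$ if and only if $F(1_V)=0$. In both cases the space of factorizations is then contractible.
\item[(c)] $\DM$ satisfies $h$-descent. In particular $\DM(X) \simeq \DM(X^\sn)$, since all terms of the \v{C}ech nerve of $X^\sn \to X$ have the same de Rham stack.
\item[(d)] $\DM(\A^1)$ is the derived category of left modules over the Weyl algebra $W = k\langle z,\partial \rangle$, with the tensor product over $k[z]$.
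\end{enumerate}

We also use two results of Neeman for a noetherian ring $A$ (\cite{Nee}, 2.12 and 3.3). Define the support of $M \in \bD(A)$ as the set of primes $\mathfrak{p}$ with $M \otimes \kappa(\mathfrak{p}) \neq 0$. Then only $M=0$ has empty support. Moreover, for every idempotent algebra $E \in \bD(A)$, the support of the fibre of $A \to E$ is stable under specialization.

For tensor functors $F,G : \DM(X) \to C$, let $E(F,G) \in C$ be the image of $1_{(X \times X) \setminus X}$ under the functor $\DM(X \times X) \to C$ which they define by (a). This is an algebra. Its underlying object depends only on the underlying $k$-linear functors of $F$ and $G$.

\begin{lemma} \label{rigid}
The $\infty$-category $\Hom_\otimes(\DM(X),C)$ is equivalent to a set. Two of its objects $F,G$ are isomorphic if and only if $E(F,G)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal{T}$ be the space of tensor functors. By (a), and by (b) for the diagonal of $X$, the diagonal $\mathcal{T} \to \mathcal{T} \times \mathcal{T}$ is the inclusion of the components on which $E$ vanishes. So the space of isomorphisms from $F$ to $G$ is contractible if $E(F,G)=0$, and empty otherwise.

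A tensor transformation $\tau : F \to G$ gives an algebra map $0 = E(F,F) \to E(F,G)$, so $E(F,G)=0$. Now regard $\id_F$ and $\tau$ as tensor functors to the arrow category of $C$. We have just seen that $E(\id_F,\tau)=0$. Hence $\tau \cong \id_F$, and $\tau$ is invertible.
\end{proof}

If $A$ is of finite type, a point $f \in X_h(A)$ defines by (c) a tensor functor
\[f^* : \DM(X) \to \DM(\Spec A^\sn) \simeq \DM(\Spec A) \to \bD(A).\]
This is natural in $X$ and $A$, and it extends to all $A$ because $X_h$ commutes with filtered colimits. If $f$ comes from $X(A)$, it is the usual derived fibre. The algebra $f^* 1_V$ is the direct image of the structure sheaf of the open set $f^{-1}(V) \subseteq \Spec A$, so it vanishes only if this set is empty. Applying this to $(f,g) \in (X \times X)_h(A)$, we see that $E(f^*,g^*)=0$ implies $f=g$. Thus $f \mapsto f^*$ is injective.

We prove surjectivity first for the affine line. Here the Fourier transform turns a tensor functor into a multiplicative line bundle with connection on the additive group. The relation between such line bundles and seminormality is known from work of Ribeiro and Rosengarten, building on an example of Gabber (\cite{RR}, \cite{Rib}).

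\begin{prop} \label{line}
Let $A$ be noetherian. Every tensor functor $F : \DM(\A^1) \to \bD(A)$ is isomorphic to $a^*$ for some $a \in A^\sn$.
\end{prop}

\begin{proof}
The complex $P = F(W)$ is a right module over $A \otimes_k W$, and $F = P \otimes_W -$. The tensor product $W \otimes W$ of left modules carries a right action of $W \otimes_k W$, whose generators we call $z_1,\partial_1,z_2,\partial_2$. The element $v = 1 \otimes 1$ satisfies
\begin{equation} \label{fusion}
zv = v z_1, \qquad \partial v = v(\partial_1+\partial_2),
\end{equation}
and the elements $z^i v \partial_1^j \partial_2^l$ form a $k$-basis. Thus $W \otimes W = W \otimes_{k[\partial]} k[\partial_1,\partial_2]$, where $\partial \mapsto \partial_1 + \partial_2$. The unit object is $W/W\partial$. So the tensor structure of $F$ gives isomorphisms
\[\mu : P \otimes_{A[\partial]} A[\partial_1,\partial_2] = P \otimes_W (W \otimes W) \to P \otimes_A P, \qquad P \otimes_{A[\partial]} A \cong A,\]
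where $\mu$ is linear over $A \otimes_k W \otimes_k W$.

Restrict $\mu$ to $\partial_1 = -\partial_2$. The left side becomes $A[\partial]$, so $P$ is invertible in $\bD(A[\partial])$. It is therefore locally a shifted line bundle (\cite{Sta}, Tag 0FNP). The shift is locally constant and is zero along $\partial=0$, so it is zero everywhere. Thus $P$ is an invertible $A[\partial]$-module, and it is trivial modulo $\partial$.

Put $A' = A^\sn$. By the theorem of Traverso and Swan, $P' = A' \otimes_A P$ is free over $A'[\partial]$, say on $p$. Write $pz = p\,a(\partial)$ with $a \in A'[\partial]$. The elements $p \otimes v$ and $p \otimes p$ are bases of the two sides of $\mu$ over $A'[\partial_1,\partial_2]$. So $\mu(p \otimes v) = (p \otimes p)u$ for a unit $u$, which lies in $A'$ because $A'$ is reduced. Multiplying by $z_1$ and using (\ref{fusion}), we find $a(\partial_1+\partial_2) = a(\partial_1)$. Hence $a \in A'$, and $P' \cong A' \otimes_{k[z]} W$ with $z \mapsto a$.

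So $F$ and $a^*$ become isomorphic as $k$-linear functors after base change to $A'$. It follows that $E(F,a^*) \otimes_A A' = 0$. Since $\Spec A' \to \Spec A$ is surjective, $E(F,a^*)$ has empty support and vanishes. Now apply Lemma \ref{rigid}.
\end{proof}

\begin{thm} \label{main}
Let $X,Y$ be separated schemes of finite type over a field $k$ of characteristic zero, and let $S$ be a locally noetherian $k$-scheme. Then $f \mapsto f^*$ gives equivalences
\begin{align*}
\Hom(S^\sn,X) &\simeq \Hom_\otimes(\DM(X),\bD(S)), \\
\Hom(Y^\sn,X) &\simeq \Hom_\otimes(\DM(X),\DM(Y)).
\end{align*}
\end{thm}

\begin{proof}
The second equivalence follows from the first by (\ref{limit}) and Remark \ref{yoneda}. For the first we may assume $S = \Spec A$. It remains to show that every tensor functor $F : \DM(X) \to \bD(A)$ has the form $f^*$.

For $X = \A^n$ this follows from Proposition \ref{line} and (a). Next let $i : X \to \A^n$ be a closed immersion with complement $V$. Then $F \circ i^* \cong f^*$ for some $f : \Spec A^\sn \to \A^n$, and $f^* 1_V = 0$. So $f^{-1}(V)$ is empty, and $f$ factors through $X$ because $A^\sn$ is reduced. By the uniqueness in (b), $F$ is the pullback along this factorization. This settles the case of affine $X$.

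In general let $(V_i)$ be a finite affine open cover of $X$, and let $\Gamma_i$ be the fibre of $A \to F(1_{V_i})$. The tensor product of the fibres of $1 \to 1_{V_i}$ vanishes on every $V_i$, so $\bigotimes_i \Gamma_i = 0$. Fix a prime $\mathfrak{p}$ of $A$. Over a field a tensor product of nonzero complexes is nonzero, so there is $i$ with $\Gamma_i \otimes \kappa(\mathfrak{p}) = 0$. By Neeman's results, no prime contained in $\mathfrak{p}$ lies in the support of $\Gamma_i$, and hence $\Gamma_i \otimes A_{\mathfrak{p}} = 0$. Thus $F_{A_{\mathfrak{p}}}$ factors through $\DM(V_i)$. By the affine case it is the pullback along some $f \in X_h(A_{\mathfrak{p}})$.

The point $f$ extends to $X_h(A[1/s])$ for some $s \notin \mathfrak{p}$. The algebra $E(F_{A[1/s]},f^*)$ vanishes over $A_{\mathfrak{p}}$. Its unit, and hence the whole algebra, therefore vanishes on a neighbourhood of $\mathfrak{p}$. So $F$ is of the required form Zariski locally on $\Spec A$. By injectivity the local points glue to some $f \in X_h(A)$. Then $E(F,f^*)$ vanishes locally, so it vanishes, and $F \cong f^*$.
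\end{proof}

\begin{cor}
The tensor categories $\DM(X)$ and $\DM(Y)$ are equivalent if and only if $X^\sn \cong Y^\sn$. The tensor autoequivalences of $\DM(X)$ are exactly the pullbacks along automorphisms of $X^\sn$.
\end{cor}

\begin{rem}
Two questions remain. Our proof of the first equivalence in Theorem \ref{main} uses that $S$ is locally noetherian, whereas Theorem \ref{abelian} holds for all $S$; we do not know whether the hypothesis is needed. And for the abelian category in dimension at least two, we have a sufficient and a necessary condition for tameness to be automatic, but no geometric characterization.
\end{rem}

\end{document}
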